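\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ol}{\overline}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title{Free curves and minimal sets for torus homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a torus homeomorphism, isotopic to the identity, that has no free essential curve and whose rotation set has empty interior. We prove that every vector of the rotation set, rational or not, is realized by a minimal set. This extends a theorem of Kocsard and Koropecki on rational vectors. We also determine exactly which rotation sets such maps can have. The proof rests on two results of independent interest: the exceptional set in Handel's realization theorem for the annulus is always empty, and a rotation segment of irrational slope always forces a free curve. Finally, we disprove the conjecture of Kocsard and Koropecki on a second fixed point.
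\end{abstract}
\maketitle

\section{Introduction}

Let $F\colon\T^2\to\T^2$ be a homeomorphism isotopic to the identity, and let $f\colon\R^2\to\R^2$ be a lift. The \emph{rotation set} $\rho(f)$ of Misiurewicz and Ziemian \cite{MZ1} consists of all limits
$$\lim_{i\to\infty}\frac{f^{n_i}(x_i)-x_i}{n_i},\qquad n_i\to\infty,\quad x_i\in\R^2.$$
It is compact and convex. Since the points $x_i$ may belong to different orbits, one wants to know which of its elements describe an actual invariant set. We say that $v\in\rho(f)$ is \emph{realized} if there is a nonempty compact $F$-invariant set all of whose points have rotation vector $v$. Such a set can be chosen minimal, and on it the averages $(f^n(x)-x)/n$ converge to $v$ uniformly.

Interior points of $\rho(f)$ are always realized: by periodic orbits if they are rational \cite{F2}, and by minimal sets in general \cite{MZ2}. If the interior is empty, some hypothesis is needed. Franks \cite{F3} showed that all rational points are then realized when $F$ preserves area, and Kocsard and Koropecki replaced this assumption by a topological one. A \emph{free curve} is an essential simple closed curve disjoint from its image, and $F$ has the \emph{curve intersection property} if it has no free curve.

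\begin{theorem}[Kocsard and Koropecki \cite{KK}]\label{th:KK}
Assume that $F$ has the curve intersection property and that $\rho(f)$ has empty interior. Then $\rho(f)$ contains an integer point, and each rational point of $\rho(f)$ is the rotation vector of a periodic orbit.
\end{theorem}

This accounts for countably many points of the rotation set. Our main result accounts for all of them, under the same hypotheses.

\begin{mainthm}\label{A}
If $F$ has the curve intersection property and $\rho(f)$ has empty interior, then every point of $\rho(f)$ is realized by a minimal set.
\end{mainthm}

Neither hypothesis can be dropped. By slowing down a linear flow of irrational slope near one point, as in Katok's example \cite{H1}, one obtains a map whose rotation set is a segment of irrational slope and whose only minimal set is a fixed point. On the other hand, a rotation set with nonempty interior may have rational boundary points that correspond to no periodic orbit \cite[\S3]{MZ2}. Such points are not realized at all \cite{F1}, and a high power of such a map has no free curve \cite[Lemma 3.4]{KK}.

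In view of the first example, Theorem \ref{A} requires us to understand segments of irrational slope. It turns out that the curve intersection property excludes them altogether.

\begin{mainthm}\label{B}
A subset of $\R^2$ with empty interior is the rotation set of a lift of a homeomorphism with the curve intersection property if and only if it is an integer point, or a segment of rational slope containing an integer point.
\end{mainthm}

For segments of rational slope, a theorem of D\'avalos \cite{Da} brings the problem to the annulus. Handel \cite{H2} proved that the rotation numbers of points of the closed annulus form a closed set, and that all of them, \emph{with the possible exception of a discrete subset}, are realized by compact invariant sets. Conejeros and Tal \cite{CT} removed the exception for area-preserving homeomorphisms, extending a result of Le Calvez for diffeomorphisms, and recorded the general question as open. We answer it.

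\begin{mainthm}\label{C}
Let $F$ be a homeomorphism of the open annulus isotopic to the identity, and let $K$ be a compact invariant set. Every number in the closure of the set of rotation numbers of ergodic measures supported in $K$ is realized by a compact invariant set of $F$.
\end{mainthm}

\begin{corollary}\label{cor:handel}
For a homeomorphism of the closed annulus isotopic to the identity, the rotation number of any point that has one is realized by a compact invariant set.
\end{corollary}

The new ingredient in Theorem \ref{B} is the following result.

\begin{mainthm}\label{D}
Suppose that $\rho(f)$ is a segment of irrational slope containing the origin, and let $v\neq0$ be an endpoint of it. Then:
\begin{enumerate}
\item there is a continuous function $H\colon\R^2\to\R$ such that $H\circ f=H$ and $H(x+u)=H(x)+\det(v,u)$ for all $u\in\Z^2$;
\item for each primitive integer linear form $\kappa$ with $\kappa(v)>0$, there is a simple closed curve in $\T^2$, in the homotopy class given by $\ker\kappa$, each of whose lifts is mapped by $f$ into its open side where $\kappa$ is large;
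\item $F$ has a free curve.
\end{enumerate}
\end{mainthm}

In this situation, Le Calvez and Tal \cite{LT1} proved that the origin is an endpoint of $\rho(f)$, and Salom\~ao and Tal \cite{ST} proved that displacements perpendicular to $v$ are bounded. For nonwandering maps, Liu and Tal \cite{LiT} bounded the displacements in the direction $-v$. The curves in (2) were constructed by Addas-Zanata and Liu \cite{AL} for nonwandering diffeomorphisms satisfying nondegeneracy conditions. Theorem \ref{D} needs neither smoothness nor recurrence hypotheses, and it implies both bounds on displacements.

Theorems \ref{A} and \ref{B}, together with \cite{F2}, show that a map with the curve intersection property has periodic points of arbitrarily high periods unless its rotation set is a single integer point. Kocsard and Koropecki conjectured that every map with this property has either arbitrarily high periods or two fixed points \cite[Conjecture 1.2]{KK}. In the one remaining case, this is false.

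\begin{mainthm}\label{E}
There is a homeomorphism of $\T^2$ isotopic to the identity that has the curve intersection property, exactly one fixed point, and no other periodic point.
\end{mainthm}

Our main tool is the forcing theory of Le Calvez and Tal \cite{LT1,LT2}. It was combined with ergodic arguments to study endpoints of rotation intervals in \cite{LT1,CT}, and the trajectory of a typical point with rotation vector $v$ is also the central object in \cite{ST}. The use of the iterates of a small disk to build essential curves comes from \cite{KT}. Defining an invariant function by an ordered family of separating sets is an idea from \cite{Ja}; see also \cite{KP}. We do not address the remaining case of the Franks--Misiurewicz conjecture \cite{FM}, which concerns maps that do have free curves.

\section{Notation and preliminaries}

We write $\T^2=\R^2/\Z^2$ and $\A=(\R/\Z)\times\R$. All homeomorphisms of these surfaces are isotopic to the identity. They are denoted by uppercase letters, and their lifts to $\R^2$ by lowercase ones. \emph{Recurrent} means recurrent in both time directions. A \emph{measure} is an invariant Borel probability measure with compact support. In $\A$ we put $D_n(x)=\pr_1(f^n(\hat x)-\hat x)$, where $\hat x$ lifts $x$, and $\rot\mu=\int D_1\,d\mu$. Realized numbers are defined as in the torus.

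Segments have distinct endpoints. A \emph{line} is an oriented proper embedding of $\R$ in a plane. An \emph{$\epsilon$-chain} for $f$ is a sequence $x_0,\dots,x_n$ with $\|f(x_i)-x_{i+1}\|<\epsilon$ for $0\le i<n$.

\subsection{The rotation set and free curves.}

Changing the lift translates $\rho(f)$ by an integer vector, and conjugating by $A\in\GL(2,\Z)$ replaces it by $A\rho(f)$. We use the following known facts about torus homeomorphisms.

\begin{theorem}\label{th:rot}\hfill
\begin{enumerate}
\item Each extremal point of $\rho(f)$ is the rotation vector of an ergodic measure \cite{MZ1}.
\item If $\rho(f)$ is a segment of irrational slope containing the origin, then $f$ has a fixed point \cite{JZ}.
\item If $\rho(f)=\{0\}\times[a,b]$ with $a<b$, then $\pr_1(f^n(x)-x)$ is bounded uniformly in $x$ and $n$ \cite[Theorem B]{Da}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:free}
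Each of the following conditions implies that $F$ has a free curve.
\begin{enumerate}
\item $\pr_1\rho(f)$ contains no integer \cite{Kw,BCLP}.
\item Some positive power of $F$ has a free curve \cite[Proposition 3.1]{KK}.
\item $\max\pr_1\rho(f)<1$, and a lift of some vertical simple closed curve, oriented upwards, is mapped by $f$ into its open right side \cite[Lemma 3.3]{KK}.
\item $\rho(f)$ is a segment of irrational slope without rational points \cite[Theorem 4.1]{KK}.
\end{enumerate}
\end{theorem}

\subsection{Transverse paths.}\label{sec:paths}

Let $M$ be $\T^2$ or $\A$. By \cite{BCL} there is a \emph{maximal} isotopy $I$ from the identity to $F$ whose lift to $\R^2$ joins the identity to $f$. This means that, if $X$ is the set of points fixed throughout the isotopy, no fixed point of $F$ outside $X$ has a trajectory contractible in $M\setminus X$. By \cite{LC}, the surface $M\setminus X$ carries an oriented foliation transverse to $I$.

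Fix a component of $M\setminus X$. Let $\Omega$ be its universal cover, which is a plane, and let $\tilde f$ be the lift of $F$ to $\Omega$ determined by $I$. For $\tilde x\in\Omega$ we write $\tilde x_n=\tilde f^n(\tilde x)$. The leaves of the lifted foliation are lines, and each $\tilde x$ is joined to $\tilde x_1$ by a \emph{transverse path}, that is, a path crossing the leaves from right to left. The plane $\Omega$ also projects to $\R^2$, where a deck transformation $S$ acts as an integer translation $[S]$. Thus $[S]\in\Z^2$ for the torus and $[S]\in\Z$ for the annulus. A \emph{translate} of a subset of $\Omega$ is its image under a deck transformation.

For leaves $\phi,\psi$ of $\Omega$ we write $\phi<\psi$ if a transverse path goes from $\phi$ to $\psi$. Such a path meets each leaf at most once, and it meets precisely $\phi$, $\psi$ and the leaves separating them. We denote this interval of leaves by $[\phi,\psi]$, and we identify a transverse path with the ordered set of leaves that it meets. The \emph{trajectory} $\gamma_{\tilde x}$ is the transverse path through all the points $\tilde x_n$, and $\gamma_{\tilde x}[m,n]$ is its piece between $\tilde x_m$ and $\tilde x_n$. Such a piece is called \emph{admissible of order $n-m$}.

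Let $\alpha$ and $\beta$ be transverse paths with a common leaf $\phi$. Their common leaves form an interval. The paths \emph{diverge in the future} if there are incomparable leaves $\psi\in\alpha$ and $\psi'\in\beta$ after $\phi$. None of $\phi,\psi,\psi'$ then separates the other two, and we write $\alpha\prec_+\beta$ if $\psi'$ is to the left of $\psi$ for an observer crossing $\phi$. Divergence in the past and the relation $\prec_-$ are defined in the same way, with leaves before $\phi$ and the same observer. The paths \emph{cross} if $\alpha\prec_-\beta$ and $\beta\prec_+\alpha$, or the same holds with their roles exchanged. This is the $\mathcal F$-transverse intersection of \cite{LT1}. We will use three elementary properties.

\begin{itemize}
\item[(O1)] Each relation $\prec_\pm$ is antisymmetric, and transitive among paths through a common leaf. It is witnessed by compact pieces of the paths. The witnessing leaf in either path can be taken to be the one that bounds the common interval.
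\item[(O2)] Suppose that $\alpha$ is a line and that $\beta$ diverges from it in the future. Then $\alpha\prec_+\beta$ if and only if the leaves of $\beta$ after the common interval lie on the left of $\alpha$. The same holds in the past.
\item[(O3)] If $\tilde y$ is close enough to $\tilde x$, then $\gamma_{\tilde y}[m-1,n+1]$ contains $\gamma_{\tilde x}[m,n]$.
\end{itemize}

By (O3), if $\tilde x$ lifts a recurrent point, every compact piece of $\gamma_{\tilde x}$ has translates in $\gamma_{\tilde x}$ arbitrarily far in the future and in the past. If $\phi<S\phi$, the interval $[\phi,S\phi]$ projects to a transverse loop, and $\bigcup_jS^j[\phi,S\phi]$ is represented by an $S$-invariant transverse line.

\subsection{Forcing.}

We need three theorems of Le Calvez and Tal.

\begin{theorem}[{\cite[Proposition 20]{LT1}}]\label{th:switch}
Let $\alpha$ and $\beta$ be crossing admissible paths of orders $m$ and $n$, and let $\phi$ be a common leaf. The path that follows $\alpha$ up to $\phi$ and then follows $\beta$ is admissible of order $m+n$.
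\end{theorem}

\begin{theorem}[{\cite[Theorem M]{LT2}}]\label{th:horseshoe}
Let $\alpha$ be admissible of order $n$. Suppose that $\alpha$ crosses $S\alpha$, and that $S^{-1}\phi<\phi$ for some common leaf $\phi$. Then $t[S]$ is realized for every $t\in(0,1/n]$, by a periodic orbit if $t$ is rational.
\end{theorem}

In the next statement we regard $\A$ as a sphere with two extra singular points.

\begin{theorem}[{\cite[Proposition 2]{LT1}}]\label{th:loop}
Let $M=\A$, and let $\tilde x$ lift a recurrent point. If $\gamma_{\tilde x}$ crosses none of its translates, then it meets the same leaves as a lift of a simple transverse loop $\Gamma$, and the union of the leaves meeting $\Gamma$ is an open annulus.
\end{theorem}

Recall also that a transverse loop in the sphere meets each leaf finitely many times, and at most once if the loop is simple. Indeed, the winding number of the loop is bounded, and it changes in the same direction at each intersection with the leaf.

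\section{Realizing minimal sets}

In this section we prove Theorem \ref{C} and deduce Theorem \ref{A} from Theorems \ref{B} and \ref{C}. The proof of Theorem \ref{B} in \S\ref{sec:irr} does not use this section. Except in \S\ref{sec:proofA}, $F$ is a homeomorphism of $\A$. The main step is the following.

\begin{proposition}\label{pro:avoid}
Suppose that $r$ is not realized, and let $\nu$ be an ergodic measure with $\rot\nu>r$. Then there is an open set $W$ meeting $\supp\nu$ such that $\mu(W)=0$ for every ergodic measure $\mu$ with $\rot\mu\le r$. The same holds with both inequalities reversed.
\end{proposition}

It depends on a closing lemma, whose proof is given at the end of the section.

\begin{lemma}\label{lem:close}
Let $\nu$ be an ergodic measure with $\rot\nu>0$. There are a relatively compact open set $V$ with $\nu(V)>0$ and a constant $C>0$ with the following property. If $x\in V$ is recurrent, $F^n(x)\in V$, $n\ge C$ and $D_n(x)<-C$, then every number in the interval
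$$\Bigl[\frac{D_n(x)+C}{n+C},\,0\Bigr)$$
is realized.
\end{lemma}

\subsection{Proof of Theorem \ref{C} and Corollary \ref{cor:handel}.}

Let $\mu_n$ be ergodic measures on $K$ with $\rot\mu_n\to r$, and suppose that $r$ is not realized. By symmetry, and after passing to a subsequence, we may assume that $\rot\mu_n\le r$ for all $n$ and that $\mu_n$ converges weakly to a measure $\mu$. Then $\rot\mu=r$.

If $\nu$ is ergodic and $\rot\nu>r$, the open set $W$ of Proposition \ref{pro:avoid} has measure zero for every $\mu_n$, hence for $\mu$. So $\nu$ is not supported in $\supp\mu$. Thus the ergodic components of $\mu$ have rotation number at most $r$, and consequently one of them, $\mu'$, has rotation number exactly $r$.

Now apply both versions of Proposition \ref{pro:avoid} to $\mu'$. They show that every ergodic measure supported in $\supp\mu'$ has rotation number $r$. Hence $D_n/n\to r$ uniformly on $\supp\mu'$, so $r$ is realized. This contradiction proves Theorem \ref{C}.

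For the corollary, recall that the rotation number of a point of the closed annulus is the rotation number of an ergodic measure \cite[Theorem 0.1]{H2}. Extend the map to $\A$ so that it acts on each outer circle as it does on the nearest boundary circle. Theorem \ref{C} gives a minimal set with the required rotation number. If this set lies on an outer circle, it has a copy on the boundary. \qed

\subsection{Proof of Theorem \ref{A}.}\label{sec:proofA}

If $\rho(f)$ is a point, any minimal set realizes it. Otherwise, by Theorem \ref{B}, we may assume that $\rho(f)=\{0\}\times[a,b]$ with $a<b$. By Theorem \ref{th:KK}, each rational number in $[a,b]$ is the rotation number of a periodic orbit of the map induced by $f$ on the annulus $\R\times(\R/\Z)$. After a translation, each of these orbits meets $[0,1]\times(\R/\Z)$. By Theorem \ref{th:rot}(3), they all lie in one compact invariant set. So Theorem \ref{C} realizes each $r\in[a,b]$ by a compact invariant subset of this annulus. Its projection to $\T^2$ realizes $(0,r)$. \qed

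\subsection{Proof of Proposition \ref{pro:avoid}.}

The second statement follows from the first by a reflection of the annulus. Choose a rational number $p/q\in(r,\rot\nu)$ with $q>0$, and consider $G=F^q$ with the lift $g=f^q-(p,0)$. The number $r'=qr-p<0$ is not realized for $g$. Let $\nu'$ be a $G$-ergodic component of $\nu$. Its rotation number for $g$ is positive, so Lemma \ref{lem:close} applies to it and gives $V$ and $C$.

Let $\Delta_n(x)=\pr_1(g^n(\hat x)-\hat x)-nr'$. Since $r'$ lies in none of the intervals given by the lemma, there is $C'>0$ such that
\begin{equation}\label{eq:lower}
\Delta_n(x)\ge-C'\quad\text{whenever $x$ is $G$-recurrent, $n\ge0$ and $x,G^n(x)\in V$.}
\end{equation}
On the other hand, $\Delta_n\to+\infty$ almost everywhere for $\nu'$. Hence, for some $n$, the open set
$$W=\{x\in V\cap G^{-n}(V):\Delta_n(x)>C'\}$$
meets $\supp\nu$.

Let $\mu$ be $F$-ergodic with $\rot\mu\le r$ and $\mu(V)>0$. Denote by $R$ the first return map of $G$ to $V$, and by $s(x)$ the value of $\Delta_m(x)$ at the first return time $m$. Since $\lim\Delta_m/m\le0$ almost everywhere for $\mu$, we have $\int_Vs\,d\mu\le0$. By \eqref{eq:lower}, the function
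$$\psi(x)=\inf_{k\ge0}\ \sum_{j=1}^k s(R^{-j}(x))$$
takes values in $[-C',0]$ for $\mu$-almost every $x\in V$. It satisfies $s\ge\psi\circ R-\psi$. The right side has integral zero, so equality holds almost everywhere. Therefore $\Delta_n=\psi\circ G^n-\psi\le C'$ almost everywhere on $V\cap G^{-n}(V)$, which means that $\mu(W)=0$. \qed

\subsection{Proof of Lemma \ref{lem:close}.}

Choose a recurrent point $w\in\supp\nu$ with positive rotation number, and use the notation of \S\ref{sec:paths}. Then $w\notin X$; let $\tilde w\in\Omega$ be a lift. In each of the two cases below we choose $N$ and a piece $\sigma\subset\gamma_{\tilde w}[-N,N]$. We then take a small disk $V$ around $w$, lifting to a disk $\tilde V$ around $\tilde w$, such that $\gamma_{\tilde x}[-N-1,N+1]\supset\sigma$ for all $\tilde x\in\tilde V$.

Let $\tilde x\in\tilde V$ lift a recurrent point $x$, and suppose that $\tilde x_n\in S\tilde V$ with $n>2N+2$. Then $|D_n(x)-[S]|\le1$, and the admissible path
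$$\alpha=\gamma_{\tilde x}[-N-1,n+N+1]$$
contains $\sigma$ and, after it, $S\sigma$. Assuming that $D_n(x)<-1$, we will find an admissible path of order at most $n+C$ that satisfies the hypotheses of Theorem \ref{th:horseshoe} for some $S'$ with $[S']\le D_n(x)+C$. This proves the lemma.

\subsubsection{Case 1. The path $\gamma_{\tilde w}$ crosses the trajectory of a lift $\tilde y$ of some recurrent point.}
Choose $N$ so that $\sigma=\gamma_{\tilde w}[-N,N]$ crosses $\chi=\gamma_{\tilde y}[-N,N]$. By recurrence, some admissible piece $\xi$ of $\gamma_{\tilde y}$ contains $\chi$ and, after it, a translate $R\chi$. Both $\xi$ and $R$ are independent of $x$ and $n$.

The path $\alpha$ crosses $S\xi$ at a leaf of $S\sigma\cap S\chi$. By Theorem \ref{th:switch}, the path $\beta$ that follows $\alpha$ up to this leaf and then follows $S\xi$ is admissible of order $n+O(1)$. It contains $\sigma$ and, after it, $SR\chi$. Since $SR\chi$ crosses $SR\sigma\subset SR\beta$, the path $\beta$ and $S'=SR$ are as required.

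\subsubsection{Case 2. There is no such crossing.}
By Theorem \ref{th:loop}, $\gamma_{\tilde w}$ is represented by a lift of a simple transverse loop $\Gamma$. Let $U$ be the annulus formed by the leaves meeting $\Gamma$, and let $B$ be the union of the leaves of $\gamma_{\tilde w}$. Then $B$ is a component of the preimage of $U$, and its stabilizer is generated by a deck transformation $\tau$. Parametrize the leaves of $B$ by $\R$, so that $\tilde w$ is on the leaf $0$ and $\tau$ acts by adding $1$. We take $\sigma=[-1,1]$, and we require $\tilde V$ to meet only leaves in $(-\frac12,\frac12)$.

If $SB=B$, then $S=\tau^k$ with $k\ge0$. Applied to the returns of $w$, this shows that $[\tau]>0$. Applied to $x$, it would give $D_n(x)\ge-1$. So $SB$ is disjoint from $B$.

Since $x$ is recurrent, each compact piece of $\gamma_{\tilde x}$ is contained in a lift of a transverse loop. That loop meets the leaf of $w$ finitely many times. Hence the piece meets only a bounded set of leaves in each translate of $B$. It follows that $\gamma_{\tilde x}$ diverges from the corresponding translate of $\gamma_{\tilde w}$ whenever it enters or leaves a translate of $B$.

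Moreover, all the leaves outside $U$ met by the projection of $\gamma_{\tilde x}$ lie on the same side of $\Gamma$. Otherwise some piece of this projection would traverse $U$ from one side to the other, and by (O2) a lift of that piece would cross $\gamma_{\tilde w}$. Assume that this side is the left; the other case is symmetric.

There are then $e>1$ and $e'<-1$ with the following properties. The path $\alpha$ contains the leaves $[-1,e)$ of $B$ and leaves $B$ to the left at $e$. Later it enters $SB$ from the left at $S(e')$, and it contains $S((e',1])$. Choose $k\in\Z$ with $e'<k+e\le e'+1$, and let $S'=S\tau^k$. Note that $k<0$, that $k-1<e'$, and that $k+e<0$.

The path $S'\alpha$ contains $S([k-1,k+e))$, so it contains the leaf $S(e')$. Thus $S'\alpha\prec_-\alpha$. Also, $S'\alpha$ leaves $SB$ to the left at $S(k+e)$, which is a leaf of $\alpha$. Thus $\alpha\prec_+S'\alpha$. So $\alpha$ crosses $S'\alpha$ at a leaf $\phi\subset SB$, and $S'^{-1}\phi\subset B$ precedes $\phi$. Finally, $[S']\le[S]\le D_n(x)+1$. \qed

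\section{Free curves and irrational slopes}\label{sec:irr}

In this section we prove Theorems \ref{D} and \ref{B}. Except in \S\ref{sec:proofB}, we assume the hypotheses of Theorem \ref{D}. By Theorem \ref{th:rot}, $f$ has a fixed point, and there is an ergodic measure $\mu$ with rotation vector $v$. The origin is the only rational point of $\rho(f)$, so
\begin{equation}\label{eq:noper}
\text{no periodic orbit of $F$ has a nonzero rotation vector.}
\end{equation}
We use the coordinates
$$\ell(x)=\langle v,x\rangle,\qquad h(x)=\det(v,x).$$
Thus $\ell$ increases in the direction of $v$, and $h$ increases towards its left. The form $h$ is injective on $\Z^2$ and has dense image.

\begin{lemma}\label{lem:z}
There is $z\in\R^2$, projecting to a recurrent point, such that $f^n(z)/n\to v$ as $n\to\pm\infty$ and the following holds. For every neighborhood $D$ of $z$, every $\eta>0$ and each choice of sign, there are $n>0$ and $u\in\Z^2$ with $f^n(z)\in D+u$ and $0<\pm h(u)<\eta$.
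\end{lemma}

\begin{proof}
We show that $\mu$-almost every point works. It suffices to treat one small disk $D$ from a countable basis, one rational $\eta$, and the sign $+$. Take a bounded Borel fundamental domain containing $D$, and let $c\colon\T^2\to\Z^2$ be the integer displacement of $f$ with respect to it. Then $\int h\circ c\,d\mu=h(v)=0$. By Atkinson's theorem \cite{At}, the skew product $(x,t)\mapsto(F(x),t+h(c(x)))$ is conservative.

Let $E$ be the set of points in the projection of $D$ that have no return as required, and suppose that $\mu(E)>0$. The first return map of the skew product to $E\times(0,\eta)$ preserves a finite measure and does not increase $t$. So it preserves $t$ almost everywhere. Then almost every point of $E$ has infinitely many returns with $u=0$, which contradicts $v\ne0$.
\end{proof}

Fix such a point $z$. The proof of Theorem \ref{D} has three steps, which we state now and prove in \S\S\ref{sec:returns}--\ref{sec:chains}. The first one controls the returns of \emph{all} points near $z$. For an open disk $D$ centered at $z$, let
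$$\eta(D)=\sup\{|h(u)|: u\in\Z^2,\ f^n(D)\cap(D+u)\neq\emptyset\text{ for some }n\in\Z\}>0.$$

\begin{proposition}\label{pro:returns}
The number $\eta(D)$ tends to $0$ with the radius of $D$.
\end{proposition}

A \emph{barrier} is a line in $\R^2$ on which $h$ is bounded and $\ell$ goes from $-\infty$ to $+\infty$.

\begin{proposition}\label{pro:H}
There is a continuous function $H\colon\R^2\to\R$ with $H\circ f=H$ and $H(x+u)=H(x)+h(u)$ for $u\in\Z^2$. Moreover, for each $\delta>0$ there is a barrier such that $H>-\delta$ on its closed left side and $H<\delta$ on its closed right side.
\end{proposition}

In particular, $H-h$ is bounded and $H$ is uniformly continuous.

\begin{proposition}\label{pro:chains}\hfill
\begin{enumerate}
\item There are $\epsilon_0,\delta_0,G>0$ such that $\ell(x_n)\ge\ell(x_0)-G$ for every $\epsilon_0$-chain $x_0,\dots,x_n$ on which $H$ oscillates by at most $\delta_0$.
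\item For $R>0$, let $Z_R$ be the set of points whose full orbit lies in $\{|\ell|\le R\}$. Then $H(Z_R)$ has empty interior.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{D}.}

Part (1) is contained in Proposition \ref{pro:H}. For part (2), we first show that there are $\epsilon,K>0$ such that
\begin{equation}\label{eq:drop}
\kappa(x_n)\ge\kappa(x_0)-K\quad\text{for every $\epsilon$-chain $x_0,\dots,x_n$.}
\end{equation}
Take $\epsilon\le\epsilon_0$ so small that each step of an $\epsilon$-chain changes $H$ by less than $\delta_0/4$. Cut the chain into consecutive blocks, ending each block as soon as $H$ differs from its value at the start of the block by at least $\delta_0/4$. Only the last block may be incomplete. On each block $H$ oscillates by at most $\delta_0$, so Proposition \ref{pro:chains}(1) applies to all its subchains.

We claim that, given $R>0$, if $\epsilon$ is small enough then each complete block contains a point where $\ell$ exceeds its initial value by $R$. Otherwise there are complete blocks of $\epsilon_k$-chains, with $\epsilon_k\to0$, that start in $[0,1]^2$ and stay in a fixed strip $\{|\ell|\le R'\}$. They lie in a fixed bounded set. Along a subsequence, the initial and final values of $H$ converge to two different numbers. Let $r$ be strictly between them, and choose a point of each block so that the values of $H$ at these points tend to $r$. The steps in $H$ tend to zero, so the number of steps from these points to either end of their blocks tends to infinity. Any accumulation point therefore belongs to $Z_{R'}\cap H^{-1}(r)$. This contradicts Proposition \ref{pro:chains}(2) and proves the claim.

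Thus $\ell$ increases by at least $R-G$ over each complete block, and decreases by at most $G$ over the last block. The variation of $h$ over a block is bounded independently of $R$. Since $\kappa=a\ell+bh$ with $a>0$, for large $R$ the form $\kappa$ increases over each complete block. This gives \eqref{eq:drop}.

The rest is the usual construction of a trapping region. For $t\le\epsilon$, let $E_t$ be the open set of endpoints of $t$-chains of positive length that start in $\{\kappa\ge0\}$. Then $f(\ol{E_t})\subset E_t$, and $\ol{E_t}\subset E_{t'}$ for $t<t'$. Choose $e\in\Z^2$ with $\kappa(e)=1$ and a strictly increasing sequence $t_j\in(0,\epsilon)$, and put
$$E=\bigcup_{j\ge0}(E_{t_j}+je).$$
By \eqref{eq:drop} the union is locally finite and $\kappa$ is bounded below on $E$. Also, $E$ contains a half-plane $\{\kappa>\mathrm{const}\}$, and both $f$ and the translation by $e$ map $\ol E$ into $E$.

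Pass to the annulus $\R^2/(\Z^2\cap\ker\kappa)$, and call upper the end where $\kappa\to+\infty$. Choose a closed polygonal subsurface $E'\subset E$ whose interior contains $f(\ol E)\cup(\ol E+e)$. Let $Z$ be the component of the complement of $E'$ at the lower end, and let $A^+$ be the component of the complement of $\ol Z$ at the upper end. If $g$ is either of our two maps, then $g^{-1}(\ol Z)\subset Z$, and hence $g(\ol{A^+})\subset A^+$. The boundary of $A^+$ is an essential simple closed curve. It is disjoint from its translates by nonzero multiples of $e$, so it projects to a simple curve in $\T^2$. This proves (2).

For (3), choose a primitive $\kappa$ with $0<\kappa(v)<1$. Then $\max\kappa(\rho(f))<1$. In coordinates where $\kappa=\pr_1$, part (2) and Theorem \ref{th:free}(3) give a free curve. \qed

\subsection{Proof of Theorem \ref{B}.}\label{sec:proofB}

Let $F$ have the curve intersection property, and let $\rho(f)$ have empty interior. Suppose that $\rho(f)$ is a segment of irrational slope. By Theorem \ref{th:free}(4) it contains a rational point, so some power of $F$ has a lift satisfying the hypotheses of Theorem \ref{D}. That power has a free curve, and then so does $F$, by Theorem \ref{th:free}(2). This is a contradiction. Hence we may assume that $\rho(f)=\{c\}\times[a,b]$ with $a\le b$. By Theorem \ref{th:free}(1), applied to each coordinate, this set contains an integer point.

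Conversely, let $a\le0\le b$, and let $\varphi$ be a continuous $1$-periodic function with image $[a,b]$. The map $f(x,y)=(x,y+\varphi(x))$ has rotation set $\{0\}\times[a,b]$. The induced map of $\T^2$ fixes a vertical circle pointwise, so only a curve homotopic to a vertical circle could be free. But of two disjoint lifts of such curves, one reaches strictly further to the right than the other, whereas $f$ preserves $\pr_1$. So there is no free curve. The general case follows by changing the coordinates and the lift. \qed

\subsection{Proof of Proposition \ref{pro:returns}.}\label{sec:returns}

We use the notation of \S\ref{sec:paths}. The set $X$ is nonempty, because $f$ has a fixed point; let $\hat X$ be its preimage in $\R^2$. Let $\tilde z\in\Omega$ be a lift of $z$, let $\phi$ be its leaf, and let $\gamma=\gamma_{\tilde z}$.

By Lemma \ref{lem:z} and (O3), for each choice of sign there is a sequence of deck transformations $S_k$ with the following properties:
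\begin{itemize}
\item $h([S_k])$ has the chosen sign and tends to $0$, while $\ell([S_k])\to+\infty$;
\item for each compact piece $\chi$ of $\gamma$, the translate $S_k\chi$ lies in $\gamma$ for large $k$, arbitrarily far in the future.
\end{itemize}
In particular there are two transverse loops with homology classes $w_+$ and $w_-$, where $\pm h(w_\pm)>0$ and $\ell(w_\pm)>0$. Fix an open convex cone $\cone\ni v$ whose closure, apart from the origin, is in the interior of the cone spanned by $w_+$ and $w_-$.

\begin{lemma}\label{lem:leaves}
There is $C$ such that $\|x'-x\|\le C$ whenever $x,x'\in\R^2$ lie on the same leaf of the lifted foliation and $x'-x\in\cone$.
\end{lemma}

\begin{proof}
Every lift to $\R^2$ of either loop is a periodic path, and leaves cross it only from left to right. Hence $\det(w_\pm,d)$ is bounded above, uniformly over the displacements $d$ of positively oriented leaf segments. If $d\in\cone$ or $-d\in\cone$, one of these two determinants is at least a fixed positive multiple of $\|d\|$.
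\end{proof}

\begin{lemma}\label{lem:diverge}
Let $\Lambda\subset\Omega$ be a transverse line on which a deck transformation $S$ with $[S]\in\cone$ acts in the positive direction. If $\Lambda$ has a leaf in common with a translate of $\gamma$, then the two paths diverge in the future and in the past.
\end{lemma}

\begin{proof}
We may assume that the translate is $\gamma$, and we treat the future; the past is symmetric. Let $\psi$ be a common leaf. If the paths do not diverge, then either the future half of $\Lambda$ lies in a compact piece of $\gamma$, or the future half of $\gamma$ lies in $\Lambda$.

In the first case all the leaves $S^k\psi$, $k\ge0$, meet one compact set. So the projection of $\psi$ to $\R^2$ passes at a bounded distance from each point $-k[S]$, contrary to Lemma \ref{lem:leaves}.

In the second case, fix $m$ such that the leaf of $\tilde z_n$ meets $\Lambda$ for all $n\ge m$. Form a loop in $\Omega$ as follows: go from $\tilde z_m$ to $\tilde z_n$ along the isotopy, then along a leaf to $\Lambda$, then backwards along $\Lambda$, and finally along a leaf to $\tilde z_m$. Its projection is null-homotopic in $\R^2\setminus\hat X$.

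The forward isotopy path of $z$ goes to infinity in the direction $v$. The projected future half of $\Lambda$ does so in the direction $[S]$, which is different. We can therefore choose $p,p'\in\hat X$, far out and on opposite sides of the ray $\R_+v$, with two properties. The segment $[p,p']$ misses the projections of that half of $\Lambda$ and of the last leaf segment of the loop. And it has intersection number $\pm1$ with the isotopy path from $f^m(z)$ to $f^n(z)$, for all large $n$. The loop has winding number zero about both $p$ and $p'$, so its total intersection number with $[p,p']$ is zero. Hence the leaf through $f^n(z)$ meets $[p,p']$ for all large $n$. This contradicts Lemma \ref{lem:leaves}.
\end{proof}

Call $S$ a \emph{return} if $[S]\in\cone$ and $\gamma$ contains $S\phi$ after $\phi$. The transformations $S_k$ above are returns for large $k$. For any return $S$,
\begin{equation}\label{eq:div}
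\text{$\gamma$ and $S\gamma$ diverge in the future and in the past.}
\end{equation}
To see this, apply Lemma \ref{lem:diverge} to $\Lambda=\bigcup_jS^j[\phi,S\phi]$. The leaves common to $\gamma$ and $\Lambda$ form an open interval $(\psi_-,\psi_+)$ of $\Lambda$ containing $[\phi,S\phi]$. Those common to $S\gamma$ and $\Lambda$ form $(S\psi_-,S\psi_+)$. So $S\gamma$ contains $\psi_+$, which is incomparable with the later leaves of $\gamma$. Likewise $\gamma$ contains $S\psi_-$, which is incomparable with the earlier leaves of $S\gamma$.

\begin{lemma}\label{lem:nocross}
No trajectory crosses a translate of $\gamma$.
\end{lemma}

\begin{proof}
Suppose that an admissible path $\alpha$ crosses $\gamma$, say with $\alpha\prec_-\gamma$ and $\gamma\prec_+\alpha$; the other case is symmetric. Let $\psi$ be a common leaf. Let $\alpha_1$ follow $\gamma$ up to $\psi$ and then $\alpha$, and let $\alpha_2$ follow $\alpha$ up to $\psi$ and then $\gamma$. By Theorem \ref{th:switch}, both paths are increasing unions of admissible paths.

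Choose a return $S$ such that $\gamma'=S^{-1}\gamma$ contains a piece of $\gamma$ that witnesses the crossing. By \eqref{eq:div}, there are three possibilities:
\begin{itemize}
\item $\gamma\prec_-\gamma'$, and then $\alpha_1$ crosses $\gamma'$;
\item $\gamma'\prec_+\gamma$, and then $\alpha_2$ crosses $\gamma'$;
\item $\gamma'\prec_-\gamma$ and $\gamma\prec_+\gamma'$, and then $\gamma$ crosses $\gamma'$.
\end{itemize}
In each case we have a path $\xi$, an increasing union of admissible paths, that contains a half of $\gamma$ and crosses a compact piece $\chi$ of $\gamma'$. By recurrence, that half of $\gamma$ contains a translate $R\chi$ far from the crossing, with $[R]\ne0$. So an admissible piece $\xi_0$ of $\xi$ crosses $R^{-1}\xi_0$. Theorem \ref{th:horseshoe}, applied with $R$ or $R^{-1}$, now contradicts \eqref{eq:noper}.
\end{proof}

The next lemma says that a periodic path that always switches trajectories to the left has homology on the left of $v$.

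\begin{lemma}\label{lem:stair}
Let $(\phi_j)_{j\in\Z}$ be an increasing sequence of leaves with $\phi_{j+m}=Q\phi_j$ for all $j$, where $m\ge1$ and $[Q]\in\cone$. For each $j$, let $\beta_j$ be a trajectory containing $\phi_j$ and $\phi_{j+1}$. If $\beta_{j-1}\prec_-\beta_j$ for all $j$, then $h([Q])>0$. If $\beta_j\prec_-\beta_{j-1}$ for all $j$, then $h([Q])<0$.
\end{lemma}

\begin{proof}
We prove the first assertion; the second is symmetric. Let $\Lambda$ be a $Q$-invariant transverse line through the leaves $\phi_j$, and let $\hat\Lambda$ be its projection to $\R^2$. Suppose that $h([Q])<0$. Then the full isotopy path of $z$ goes from the far right of $\hat\Lambda$ to its far left, and meets $\hat\Lambda$ only within a compact time interval. Its intersection number with $\hat\Lambda$ is the sum of the intersection numbers of the isotopy path of $\tilde z$ with the lifts of $\hat\Lambda$, and only finitely many lifts are met. So some lift has $\tilde z_n$ on its right for $n\ll0$ and on its left for $n\gg0$. By Lemma \ref{lem:diverge} and (O2), some translate $\gamma'$ of $\gamma$ satisfies
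$$\gamma'\prec_-\Lambda\quad\text{and}\quad\Lambda\prec_+\gamma'.$$

Let $(\psi_-,\psi_+)$ be the interval of $\Lambda$ formed by the leaves common to both paths. Choose $i\le k$ with $\phi_i\le\psi_-<\phi_{i+1}$ and $\phi_k<\psi_+\le\phi_{k+1}$. By (O1), $\gamma'\prec_-\beta_i$ and $\beta_k\prec_+\gamma'$. For $i<j\le k$, the leaf $\phi_j$ is common to $\gamma'$, $\beta_{j-1}$ and $\beta_j$. So transitivity gives $\gamma'\prec_-\beta_j$ for these $j$ in turn. Thus $\beta_k$ crosses $\gamma'$, contradicting Lemma \ref{lem:nocross}.
\end{proof}

We can now prove the proposition. Given $\eta>0$, choose returns $S_+$ and $S_-$ with $0<\pm h([S_\pm])<\eta$. By \eqref{eq:div} and Lemma \ref{lem:stair}, applied with $\phi_j=S_\pm^j\phi$ and $\beta_j=S_\pm^j\gamma$, we have
\begin{equation}\label{eq:between}
S_+^{-1}\gamma\prec_-\gamma\prec_-S_-^{-1}\gamma.
\end{equation}
Let $D$ be a disk around $z$, lifting to a disk $\tilde D$ around $\tilde z$. Take it so small that the following hold. The trajectory of each point of $\tilde D$ meets $\phi$ between the times $-1$ and $1$, and contains a piece of $\gamma$ witnessing both relations in \eqref{eq:between}. The projection of $D$ to $\T^2$ is disjoint from its first two iterates.

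Suppose that $f^n(D)$ meets $D+u$ with $n>0$. Then there are $\tilde y\in\tilde D$ and a deck transformation $R$ with $\tilde y_n\in R\tilde D$ and $[R]=u$. The trajectory $\beta=\gamma_{\tilde y}$ contains $\phi$ and, after it, $R\phi$. By the choice of $D$,
$$S_+^{-1}\gamma\prec_-\beta\quad\text{and}\quad\beta\prec_-RS_-^{-1}\gamma.$$
Let $S_k$ be one of the sequences chosen at the beginning of this subsection. For large $k$, the path $(S_kS_+)^{-1}\gamma$ contains any given compact piece of $S_+^{-1}\gamma$. Hence $\gamma\prec_-S_kS_+\beta$. Put $Q=RS_-^{-1}S_kS_+$. Then
$$\beta\prec_-RS_-^{-1}\gamma\prec_-Q\beta,$$
where the first relation holds at the leaf $R\phi$ and the second at $Q\phi$. For large $k$ we also have $\phi<R\phi<Q\phi$ and $[Q]\in\cone$. Extending these data periodically by $Q$, Lemma \ref{lem:stair} gives
$$0<h([Q])=h(u)-h([S_-])+h([S_k])+h([S_+]).$$
Letting $k\to\infty$, we obtain $h(u)>-2\eta$. Exchanging $S_+$ and $S_-$, and using the second half of Lemma \ref{lem:stair}, we obtain $h(u)<2\eta$. The case $n<0$ follows by replacing $(n,u)$ with $(-n,-u)$, and $n=0$ forces $u=0$. So $\eta(D)\le2\eta$. \qed

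\subsection{Proof of Proposition \ref{pro:H}.}

Let $D$ be a small disk centered at $z$, and let $\eta=\eta(D)$. For $(n,u)\in\Z\times\Z^2$, call $f^n(D)+u$ the \emph{tile} with index $(n,u)$ and \emph{level} $h(u)$. Two tiles meet exactly when the difference of their indices belongs to the symmetric set
$$\Sigma=\{(n,u):(f^n(D)+u)\cap D\ne\emptyset\}.$$
In that case their levels differ by at most $\eta$.

\subsubsection{The group $\mathcal G$ generated by $\Sigma$ has rank three.}
The returns of $z$ give elements $(n_k,-u_k)\in\Sigma$ with $u_k/n_k\to v$. Since $v$ is not rational, $\mathcal G$ has rank at least two, and so it contains an element $(0,w)\ne0$. Suppose that the rank is two. Then a nonzero integer form $(n,u)\mapsto an+\kappa(u)$ vanishes on $\mathcal G$. We have $a=\kappa(v)$ and $\kappa(w)=0$. Also $\kappa\neq0$, so $\kappa(v)\ne0$.

Join $z$ to $z+w$ by a path in tiles with indices in $\mathcal G$, and let $P_0$ be the union of its translates by multiples of $w$. The set $f^n(P_0)$ can meet $P_0+u$ only if $\kappa(u)=an$. Now $P_0$ separates two fixed points $p,p'$ of $f$, so $f^n(P_0)$ meets the segment $[p,p']$ for all $n$. It also contains $f^n(z)$, and $|\kappa(f^n(z))|\to\infty$. Being connected, for large $n$ it meets $P_0+u$ for several values of $\kappa(u)$. This is a contradiction.

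\subsubsection{A barrier in tiles of small level.}
Since $\mathcal G$ has finite index in $\Z^3$, there are $(0,u_1),(0,u_2)\in\mathcal G$ with
$$\ell(u_1),\ell(u_2)>0,\qquad-\eta\le h(u_2)<0<h(u_1)\le\eta.$$
Write $(0,u_i)$ as a sum of elements of $\Sigma$. Each term, and also the total, has level in $[-\eta,\eta]$. We can therefore reorder the terms so that all partial sums have level in $[-\eta,\eta]$: at each step, choose a term whose level has sign opposite to that of the current sum, as long as there is one. The tiles indexed by consecutive partial sums meet. Hence $z$ is joined to $z+u_i$ by a polygonal path in tiles of level in $[-\eta,\eta]$.

Concatenate integer translates of these two paths in both directions, starting from $z$, and keep the level of the translation in $[-\eta,\eta]$. We obtain a proper polygonal path $P\ni z$, covered by tiles of level in $[-2\eta,2\eta]$, on which $h$ is bounded and $\ell$ goes from $-\infty$ to $+\infty$. By erasing loops we find a barrier $L\subset P$.

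For barriers, write $L_1<L_2$ if $L_2$ lies in the open left side of $L_1$. Disjoint barriers are comparable. Let $P'$ and $L'$ be constructed in the same way from a smaller disk. We claim that, if $h(u)>5\eta$, then
\begin{equation}\label{eq:order}
L-u<L_*<L+u\qquad\text{for }L_*=L,\ f(L),\ L'.
\end{equation}
By comparing levels, $L\pm u$ is disjoint from $P$, $f(P)$ and $P'$. If $L+u<L$, then $L+ku<L$ for all $k>0$, which is absurd. This gives the claim for $L$. It follows for $L'$, because $P\cup P'$ is connected. If $L+u<f(L)$, then $L+ku<f^k(L)$ for all $k>0$. This is impossible, since a fixed point on the left of $L$ is on the left of every $f^k(L)$. The inequality $f(L)<L-u$ is excluded in the same way.

\subsubsection{The function $H$.}
Define
$$\theta_D(x)=\sup\{h(u):u\in\Z^2,\ x\text{ lies in the open left side of }L+u\}.$$
This is finite, and $\theta_D(x+u)=\theta_D(x)+h(u)$. By \eqref{eq:order}, $x$ is strictly on the left of $L+u$ if $h(u)<\theta_D(x)-5\eta$, and strictly on its right if $h(u)>\theta_D(x)+5\eta$. So $x$ has a neighborhood, bounded by two translates of $L$, on which $\theta_D$ differs from $\theta_D(x)$ by at most $11\eta$. The other two cases of \eqref{eq:order} give
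$$|\theta_D\circ f-\theta_D|\le5\eta,\qquad|\theta_D-\theta_{D'}|\le5\eta\quad\text{for }D'\subset D.$$
By Proposition \ref{pro:returns}, the functions $\theta_D$ converge uniformly as $D$ shrinks. The limit $H$ is continuous and has the two invariance properties, and $|H-\theta_D|\le5\eta$. Finally, $\theta_D\ge-5\eta$ on the closed left side of $L$, and $\theta_D\le5\eta$ on its closed right side. So $L$ is the required barrier as soon as $10\eta<\delta$. \qed

\subsection{Proof of Proposition \ref{pro:chains}.}\label{sec:chains}

We begin with two consequences of Proposition \ref{pro:H}. First, if $c<c_1\le c_2<c'$, then $\{c_1\le H\le c_2\}$ lies in an open strip bounded by two barriers and contained in $\{c<H<c'\}$. To see this, take two suitable integer translates of a barrier given by the proposition for small $\delta$. It follows that the invariant open set $\{c<H<c'\}$ is connected and simply connected. For the same reason, so are $\{H>c\}$ and $\{H<c\}$. Second, by Lemma \ref{lem:z}, there are points $z'=f^n(z)-u$ arbitrarily close to $z$ with $H(z')\ne H(z)$.

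\subsubsection{Proof of \textup{(1)}.}
Choose such a point $z'$ so close to $z$ that the segment $\sigma_0=[z,z']$ is disjoint from $f(\sigma_0)$. Take $c<c_1<c_2<c'$ strictly between $H(z)$ and $H(z')$, and put
$$O=\{c<H<c'\},\qquad Y=\{c_1\le H\le c_2\}.$$
Since $Y$ lies in a strip contained in $O$, there are half-strips $N^+,N^-\subset O\setminus\sigma_0$ such that $N^\pm$ contains all points of $Y$ with $\pm\ell$ large.

The set $\sigma_0\cap O$ separates $N^+$ from $N^-$ in $O$. Otherwise $O\setminus\sigma_0$ would contain a proper path from $\ell=-\infty$ to $\ell=+\infty$. This path would separate the far left from the far right without meeting the connected set $\{H<c\}\cup\sigma_0\cup\{H>c'\}$. Since $O$ is homeomorphic to the plane, a single component $\sigma$ of $\sigma_0\cap O$ separates $N^+$ from $N^-$ \cite[Ch.~V, Theorem 14.3]{Ne}. This $\sigma$ is a line in $O$; let $O^\pm\supset N^\pm$ be its two sides.

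The line $f(\sigma)$ is disjoint from $\sigma$. Also $f(O^+)$ meets $O^+$ and $f(O^-)$ meets $O^-$, because $f$ preserves $Y$ and has bounded displacement. Hence either $f(O^+\cup\sigma)\subset O^+$ or $f(O^-\cup\sigma)\subset O^-$. The second alternative is impossible, since some integer translate of the orbit of $z$ lies in $Y$ and goes from $N^-$ to $N^+$.

Let $Y^\pm=Y\cap(O^\pm\cup\sigma)$. The closed sets $f(Y^+)$ and $Y^-$ are disjoint, and $h$ is bounded on both. Moreover $\ell$ is bounded below on the first and bounded above on the second. So they are at a distance $\epsilon_0>0$, and every $\epsilon_0$-chain in $Y$ that starts in $Y^+$ stays in $Y^+$. Choose $G_1$ with
$$Y\cap\{\ell\ge G_1\}\subset Y^+\subset\{\ell\ge-G_1\},$$
and let $\delta_0=(c_2-c_1)/3$. Every point has an integer translate in the open set
$$\{c_1+\delta_0<H<c_2-\delta_0\}\cap\{\ell>G_1\}.$$
By compactness of $\T^2$, this translate can be chosen with $\ell\le G_2$ for a fixed $G_2$. Translate a chain as in (1) so that $x_0$ is in this position. Then the chain lies in $Y$ and starts in $Y^+$, so $\ell(x_n)\ge-G_1\ge\ell(x_0)-G_1-G_2$.

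\subsubsection{Proof of \textup{(2)}.}
Suppose that $H(Z_R)$ contains an open interval $J$. Let $(f_t)_{t\in\R}$ be the lifted isotopy, extended by $f_{t+1}=f_t\circ f$. Let $y$ be an integer translate of $z$ with $H(y)\in J$. Part (1) applies to true orbits, since $H$ is constant on them. Hence there are $N>0$ and a disk $D^*$ around $y$, disjoint from $Z_R$, such that for all $a\in D^*$ and $x\in Z_R$,
$$\ell(f_t(a)-f_t(x))<0\ \text{ if }t\le-N,\qquad\ell(f_t(a)-f_t(x))>0\ \text{ if }t\ge N.$$
Choose $y'\in D^*$, an integer translate of an iterate of $y$, with $H(y')\in J$ and $H(y')\ne H(y)$. Then choose $x\in Z_R$ with $H(x)$ strictly between $H(y)$ and $H(y')$.

For $a\in D^*$, the vector $f_t(a)-f_t(x)$ never vanishes. Follow its argument continuously, measuring it from $v$ and choosing it in $(\pi/2,3\pi/2)$ for $t\le-N$. For $t\ge N$ it lies in $(-\pi/2,\pi/2)+2\pi k(a)$ for some integer $k(a)$. By continuity, $k$ is constant on $D^*$. We obtain a contradiction by showing that, for $a\in\{y,y'\}$,
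$$k(a)=0\ \text{ if }H(a)>H(x),\qquad k(a)=1\ \text{ if }H(a)<H(x).$$

Suppose that $H(a)>c>H(x)$. On the simply connected set $\{H>c\}\times\{H<c\}$ choose a continuous argument $\vartheta(p,q)$ of $p-q$, with values in $(0,\pi)$ when $h(p)\gg0\gg h(q)$. The variation of the argument of $f_t(p)-f_t(q)$ over $t\in[0,1]$ equals $\vartheta(f(p),f(q))-\vartheta(p,q)$. Indeed, the difference of these two quantities is continuous, takes values in $2\pi\Z$, and vanishes when $h(p)\gg0\gg h(q)$.

The orbit of $x$ lies in a compact subset of $\{H<c\}$. So its points can be joined to the far right within $\{H<c\}$, by paths on which $\ell$ is uniformly bounded. The orbit of $a$ lies on the left of a barrier whose closed left side is contained in $\{H>c\}$. Join $f^n(a)$ to the far left by moving perpendicularly to $v$, with a detour along this barrier if necessary. As $n\to\pm\infty$, $\ell$ tends to $\pm\infty$ uniformly on these paths. Consequently $\vartheta(f^n(a),f^n(x))$ lies in $(\pi/2,3\pi/2)$ for $n\ll0$ and in $(-\pi/2,\pi/2)$ for $n\gg0$. Thus $k(a)=0$.

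If $H(a)<H(x)$, the same reasoning applies with the argument normalized in $(\pi,2\pi)$ for distant pairs. It then goes from $(\pi/2,3\pi/2)$ to $(3\pi/2,5\pi/2)$, so $k(a)=1$. \qed

\section{An example with one periodic point}

In this section we prove Theorem \ref{E}. Take a parabolic M\"obius flow on the closed disk, and multiply its vector field by a smooth nonnegative function that vanishes exactly at two boundary points other than the fixed one. The new flow has three fixed points, all on the boundary. The three boundary arcs are orbits, oriented cyclically, and every interior orbit converges to the original fixed point in both time directions.

Triangulate the plane by the integer translates of the segments from $(0,0)$ to $(1,0)$, from $(0,0)$ to $(0,1)$, and from $(1,1)$ to $(0,0)$. Define a $\Z^2$-periodic flow on the edges that fixes the vertices and moves all other points in the indicated directions. The boundary of each triangle is then oriented cyclically, so its flow is conjugate to the boundary flow of the disk. Extend the conjugacy to a homeomorphism from the disk onto the triangle, and use it to transport the flow. Doing this periodically gives a continuous flow of the plane that commutes with integer translations.

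Let $f$ be its time-one map and $F$ the induced map of $\T^2$. Every orbit of $F$ converges to the projection of the origin, so this fixed point is the only periodic point.

Suppose that $F$ has a free curve. A lift of it is a line disjoint from its image, so one of its two closed sides $W$ satisfies $f(W)\subset\inter W$. Let $u\in W$ be an integer point. Since $u$ is fixed, it is interior to $W$. Then $W$ contains points of the three edges leaving $u$, and hence their forward limits $u+(1,0)$, $u+(0,1)$ and $u-(1,1)$. The vectors $(1,0)$, $(0,1)$ and $(-1,-1)$ generate $\Z^2$ as a semigroup, so $W$ contains all integer points. This is absurd, because both sides of the line contain half-planes. Therefore $F$ has the curve intersection property. \qed

\end{document}
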